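\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F_\kappa}
\newcommand{\Sch}{\mathscr S}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathbf N}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Asp}{\dot A^s_{p,q}}
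\newcommand{\asp}{\dot a^s_{p,q}}
\newcommand{\sA}{\mathsf A}

\title[Orthonormal Dunkl wavelet bases]{Orthonormal Dunkl wavelet bases and sharp atomic decompositions of Besov--Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every root system and every nonnegative multiplicity, we construct an orthonormal wavelet basis of $L^2(dw)$ whose elements decay rapidly in the Euclidean distance and have Dunkl transforms supported in annuli of ratio arbitrarily close to $2$. We also construct compactly supported orthonormal wavelets of any prescribed finite smoothness, for every doubling measure on $\R^N$. These bases identify the Dunkl Besov and Triebel--Lizorkin spaces with sequence spaces. We then find the necessary and sufficient smoothness and moment conditions, endpoints included, for the atomic characterization of these spaces. An application to $n$-term approximation is given.
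\end{abstract}
\maketitle

\section{Introduction}
The $\varphi$-transform of Frazier and Jawerth \cite{FJ} realizes the classical Besov and Triebel--Lizorkin spaces as retracts of sequence spaces. The orthonormal wavelets of Meyer and Daubechies \cite{Meyer,Dau} remove the redundancy: expansions become unique, and the retraction becomes an isomorphism.

Less is known when Lebesgue measure is replaced by a doubling measure. The orthonormal wavelets of Auscher and Hyt\"onen \cite{AH} exist on every space of homogeneous type. They are H\"older continuous and have one vanishing moment and exponential tails; the problem of bounded support is raised in \cite{AH}. On $\R^N$, the weighted Alpert wavelets of Rahm, Sawyer and Wick \cite{RSW} are orthonormal and have many vanishing moments, but they are discontinuous. Sawyer and Shuang \cite{SS} recently smoothed them for doubling measures, at the cost of orthogonality.

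In Dunkl analysis, orthonormal wavelet bases of invariant functions were found for special multiplicities in \cite{RR,LR}. For general root systems, Han, Lee, Li and Wick \cite{HLLW} gave wavelet-type expansions in a restricted range of indices. The work closest to ours is that of Bui \cite{Bui}. It contains a band-limited Parseval frame that characterizes all the Dunkl Besov and Triebel--Lizorkin spaces, and an atomic characterization under sufficient conditions whose optimality is left open. That frame is oversampled. Its elements are shown to decay rapidly in the distance between orbits, but only quadratically in the Euclidean distance. Euclidean atoms for the Dunkl Hardy spaces were obtained by Dziuba\'nski and Hejna-\L y\.zwa \cite{DH}.

In this paper the frame is replaced by orthonormal bases with Euclidean localization, and the exact range of the atomic characterization is determined.

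Let $R\subset\R^N$ be a normalized reduced root system with reflection group $G$, and let $\kappa\ge0$ be a multiplicity function. Put
\[
 dw(x)=\prod_{\nu\in R}|\ip x\nu|^{\kappa(\nu)}\,dx,\qquad
 \NN=N+\sum_{\nu\in R}\kappa(\nu).
\]
We write $T_1,\dots,T_N$ for the Dunkl operators, $\Delta_\kappa=\sum T_i^2$, and $\F$ for the Dunkl transform. The latter is unitary on $L^2(dw)$, is an automorphism of the Schwartz class $\Sch$, and turns $T_1,\dots,T_N$ into multiplication by $i\xi_1,\dots,i\xi_N$; see \cite[Section~2]{deJeu}. The classical Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$.

Let $\Sch_0$ consist of those $\varphi\in\Sch$ for which $\F\varphi$ vanishes to infinite order at $0$. Functions act on $\Sch_0$ by $\ip f\varphi=\int f\varphi\,dw$. Take a real $\Phi\in C_c^\infty$ supported in $[1/2,2]$ with $\sum_j\Phi(2^{-j}t)^2=1$ for $t>0$, and let $P_j$ be the Dunkl multiplier with symbol $\Phi(2^{-j}|\xi|)$. Its kernel $P_j(x,y)$ is smooth, real and symmetric, and $P_jf(x)=\ip f{P_j(x,\cdot)}$ for $f\in\Sch_0'$.

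The dyadic cubes of side $\ell(Q)=2^{-j}$ form the family $\D_j$, and $\D=\bigcup_j\D_j$. The lower left corner of $Q$ is $x_Q$. Set $\E=\{1,\dots,2^N-1\}$.

\begin{definition}
Let $s\in\R$ and $0<p,q\le\infty$. In the Besov case $A=B$, put $X=\ell^q(L^p(dw))$. In the Triebel--Lizorkin case $A=F$, assume $p<\infty$ and put $X=L^p(dw;\ell^q)$. The space $\Asp=\Asp(dw)$ consists of the $f\in\Sch_0'$ with
\[
 \|f\|_{\Asp}=\|(2^{js}P_jf)_{j\in\Z}\|_X<\infty.
\]
The space $\asp$ consists of the sequences $c=(c_Q^\eps)_{Q\in\D,\eps\in\E}$ with
\[
 \|c\|_{\asp}=\|(2^{js}g_j(c))_{j\in\Z}\|_X<\infty,\qquad
 g_j(c)=\sum_{Q\in\D_j}\sum_{\eps}w(Q)^{-1/2}|c_Q^\eps|\1_Q.
\]
The same notation is used for sequences indexed by $\D$ alone.
\end{definition}

\medskip\noindent\textbf{Main results.}\quad
Let $\rho$ be the radius of a ball in $\R^N$ of Lebesgue measure $(2\pi)^N$.

\begin{theorem}[Orthonormal Dunkl wavelet basis]\label{thm:band}
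Let $0<\delta<1/3$. There is an orthonormal basis $\Psi=\{\psi_Q^\eps:Q\in\D,\ \eps\in\E\}$ of $L^2(dw)$, consisting of real Schwartz functions, with the following properties for $Q\in\D_j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\supp\F\psi_Q^\eps\subset\{\xi:(1-\delta)\rho2^j\le|\xi|\le(1+\delta)\rho2^{j+1}\}$.
\item For all $\alpha$ and $M$,
\begin{equation}\label{eq:loc}
 |\partial^\alpha\psi_Q^\eps(x)|\le C_{\alpha,M}\,2^{j|\alpha|}w(Q)^{-1/2}(1+2^j|x-x_Q|)^{-M}.
\end{equation}
\item $\int x^\gamma\psi_Q^\eps\,dw=0$ for every multi-index $\gamma$.
\item $\psi^\eps_{Q}(x)=2^{j\NN/2}\psi^\eps_{I}(2^jx)$, where $I=\{2^jy:y\in Q\}\in\D_0$.
\end{enumerate}
No orthonormal basis satisfies \textup{(i)} and \textup{(ii)} with $\delta=0$, for any value of $\rho$.
\end{theorem}

For comparison, the annuli in \cite{Bui} have ratio $4$. One feature of that frame is not retained: our coefficients are not point values of $P_jf$. The proof gives an orthonormal basis with (ii) and (iii) for every doubling measure, and our second basis exists in the same generality.

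\begin{theorem}[Compactly supported orthonormal wavelets]\label{thm:compact}
Let $\mu$ be a doubling measure on $\R^N$ and let $K\ge1$ be an integer. Then $L^2(\mu)$ has an orthonormal basis $\Theta=\{\theta_Q^\eps:Q\in\D,\ \eps\in\E\}$ of real piecewise polynomial functions of class $C^K$ such that, for $|\alpha|\le K$,
\[
 \supp\theta_Q^\eps\subset B(x_Q,C\ell(Q)),\qquad
 |\partial^\alpha\theta_Q^\eps|\le\frac{C\ell(Q)^{-|\alpha|}}{\mu(Q)^{1/2}},\qquad
 \int x^\alpha\theta_Q^\eps\,d\mu=0.
\]
Here $C$ depends only on $N$, $K$ and the doubling constant.
\end{theorem}

This solves the bounded support problem of \cite{AH} for doubling measures on $\R^N$. General quasi-metric spaces are not treated here.

The remaining results involve the number
\begin{equation}\label{eq:tau}
 \tau=\begin{cases}
 \max\{0,\ \NN(1/p-1)\},&A=B,\\
 \max\{0,\ \NN(1/p-1),\ N(1/q-1)\},&A=F.
 \end{cases}
\end{equation}
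Notice that $p$ is paired with the homogeneous dimension and $q$ with the Euclidean one.

\begin{theorem}[Wavelet isomorphism]\label{thm:iso}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all admissible $s,p,q$, the map $f\mapsto(\ip f{\psi_Q^\eps})$ is an isomorphism of $\Asp$ onto $\asp$. Its inverse is $c\mapsto\sum c_Q^\eps\psi_Q^\eps$, with convergence in $\Sch_0'$. If $p,q<\infty$, then $\Psi$ is an unconditional basis of $\Asp$.
\item The same holds for the basis $\Theta$ with $\mu=w$, provided $K>\max\{s,\tau-s\}$.
\end{enumerate}
\end{theorem}

In (ii) the coefficients are defined by the extension \eqref{eq:pairing} of the $L^2(dw)$ pairing.

\begin{definition}
Let $K\ge0$ and $L\ge-1$ be integers. A $(K,L)$-atom for $Q\in\D$ is a function $a\in C^K(\R^N)$, supported in the concentric triple $3Q$, such that
\[
 |\partial^\alpha a|\le\ell(Q)^{-|\alpha|}w(Q)^{-1/2}\quad(|\alpha|\le K),\qquad
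 \int x^\gamma a\,dw=0\quad(|\gamma|\le L).
\]
\end{definition}

For even $K\ge2$ and $L\ge0$ these are the differential atoms of \cite{Bui}, normalized in $L^2$ instead of $L^p$.

\begin{theorem}[Sharp atomic characterization]\label{thm:atoms}
Let $K\ge0$ and $L\ge-1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $f\in\Asp$ equals $\sum_Qc_Qa_Q$ in $\Sch_0'$ for some $(K,L)$-atoms $a_Q$ and some $c$ with $\|c\|_{\asp}\lesssim\|f\|_{\Asp}$.
\item Suppose that
\begin{equation}\label{eq:range}
 \tau-L-1<s<K.
\end{equation}
Then for all $(K,L)$-atoms $a_Q$ and all $c\in\asp$ the series $\sum c_Qa_Q$ converges in $\Sch_0'$, and
\begin{equation}\label{eq:synth}
 \Big\|\sum_Qc_Qa_Q\Big\|_{\Asp}\le C\|c\|_{\asp}.
\end{equation}
\item If \eqref{eq:range} fails, there is no constant $C$ for which \eqref{eq:synth} holds for all finite sums of $(K,L)$-atoms.
\end{enumerate}
\end{theorem}

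The hypothesis in \cite{Bui} is \eqref{eq:range} when $A=B$, so it is optimal in that case. When $A=F$, it is \eqref{eq:range} with $\tau$ replaced by $\NN(1/\min\{1,p,q\}-1)$. This is strictly larger than $\tau$ whenever $\kappa\not\equiv0$ and $q<\min\{1,p\}$. Sharp conditions for almost diagonal matrices on classical weighted spaces are studied in \cite{BHYY}.

The starting point for Theorem~\ref{thm:band} is de Jeu's Paley--Wiener theorem \cite{deJeu}, by which having spectrum in a given ball about the origin does not depend on $\kappa$. We may therefore take a \emph{classical} band-limited multiresolution analysis and orthonormalize it in $L^2(dw)$, using Meyer's Gram matrix procedure as in \cite{AH}. For Theorem~\ref{thm:compact} we adapt the intertwining idea of Donovan, Geronimo and Hardin \cite{DGH}, introduced for Lebesgue measure on the line, and obtain the wavelets by a Householder reflection. The gain in \eqref{eq:tau} comes from the sparseness of the cubes that lie near the reflecting hyperplanes.

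Section~2 contains the tools. Theorems~\ref{thm:band}--\ref{thm:iso} are proved in Section~3 and Theorem~\ref{thm:atoms} in Section~4. Section~5 deals with $n$-term approximation.

\section{Preliminaries}
The measure $w$ is $G$-invariant and homogeneous of degree $\NN$, and $w(B(x,tr))\lesssim t^{\NN}w(B(x,r))$ for $t\ge1$. Elements of $\Sch_0$ have vanishing moments of all orders. Indeed, $\int x^\gamma\varphi\,dw$ is a multiple of $T^\gamma\F\varphi(0)$, and the Dunkl operators preserve flatness at $0$. We need two deeper facts.

\begin{lemma}\label{lem:PW}
Let $\varphi\in\Sch$ and $r>0$. Then $\F\varphi$ is supported in $\overline B(0,r)$ if and only if $\widehat\varphi$ is.
\end{lemma}
\begin{proof}
By \cite[Theorem~4.10]{deJeu}, $\F$ maps the smooth functions supported in $\overline B(0,r)$ bijectively onto the entire functions satisfying $|h(z)|\le C_M(1+|z|)^{-M}e^{r|\operatorname{Im}z|}$ for all $M$. So does $\F^{-1}$, because $\F^{-1}g(x)=\F g(-x)$. This class is the same for $\kappa$ and for the multiplicity $0$.
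\end{proof}

The second fact is the kernel bound of \cite[Lemma~2.5]{BuiDunkl}. It implies that, for every $M$,
\begin{equation}\label{eq:kernel}
 |P_j(x,y)|\lesssim_M\frac1{w(B(y,2^{-j}))}\sum_{\sigma\in G}(1+2^j|\sigma x-y|)^{-M}.
\end{equation}

In the rest of this section $\mu\ne0$ is a doubling measure on $\R^N$, and $D$ is such that $\mu(B(x,tr))\lesssim t^D\mu(B(x,r))$ for $t\ge1$. For $I,Q\in\D_j$ we have
\begin{equation}\label{eq:doubling}
 \frac{\mu(I)}{\mu(Q)}\lesssim(1+2^j|x_I-x_Q|)^D,\qquad
 \int\frac{d\mu(y)}{(1+2^j|x-y|)^{D+1}}\lesssim\mu(B(x,2^{-j})).
\end{equation}
Each child of a dyadic cube carries at least a fixed fraction $c$ of its mass. Consequently the masses of the ancestors of a cube grow geometrically. Also, the descendants of $Q$ of generation $m$ that touch a given face of $Q$ have total mass at most $(1-c)^m\mu(Q)$. Hence
\begin{equation}\label{eq:layer}
 \sup_{Q\in\D}\frac{\mu\{x\in Q:\dist(x,\partial Q)\le t\ell(Q)\}}{\mu(Q)}\longrightarrow0\qquad(t\to0).
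\end{equation}

Let $\M$ be the uncentered maximal operator for $\mu$ and Euclidean balls, and let $\M_rh=(\M|h|^r)^{1/r}$. For $\mu=w$ and $r<\min\{p,q\}$, the operator $\M_r$ acts boundedly on $X$, by the Fefferman--Stein inequality \cite{GLY}. The next lemma consists of the weighted forms of estimates of Frazier--Jawerth and Peetre.

\begin{lemma}\label{lem:max}
Let $r,c>0$ and $j\in\Z$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $b_Q\ge0$ and $M>N+D/r$, then
\[
 \sum_{Q\in\D_j}b_Q(1+2^j|x-x_Q|)^{-M}\lesssim\M_r\Big(\sum_{Q\in\D_j}b_Q\1_Q\Big)(x).
\]
\item If $h$ is continuous and of polynomial growth, and $\supp\widehat h\subset\overline B(0,c2^j)$, then
\[
 |h(y)|\lesssim(1+2^j|x-y|)^{D/r}\M_rh(x)\qquad(x,y\in\R^N).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
After rescaling $\mu$ we may take $j=0$. By doubling, for $0<t\le1$,
\begin{equation}\label{eq:avg}
 \frac1{\mu(B(y,t))}\int_{B(y,t)}|h|^r\,d\mu\lesssim t^{-D}(1+|x-y|)^D\M_rh(x)^r.
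\end{equation}
Applied to a ball inscribed in $Q$, this bounds $b_Q$ by $C(1+|x-x_Q|)^{D/r}$ times the maximal function in (a). Summation gives (a).

For (b), first let $h\in\Sch$ and put $h^*=\sup_y|h(y)|(1+|x-y|)^{-D/r}<\infty$. Since $h$ is reproduced by convolution with a fixed Schwartz function, $|\nabla h(z)|\lesssim h^*(1+|x-z|)^{D/r}$. Thus
\[
 |h(y)|\le\inf_{B(y,t)}|h|+Ct\,h^*(1+|x-y|)^{D/r}.
\]
Now \eqref{eq:avg} gives $h^*\le Ct^{-D/r}\M_rh(x)+Ct\,h^*$, and we take $t$ small. For general $h$, apply this to $h\,\eta(u\,\cdot)$ and let $u\to0$, where $\widehat\eta\in C_c^\infty$ and $|\eta|\le\eta(0)=1$.
\end{proof}

A matrix whose rows and columns are indexed by products of $\Z^N$ with finite sets is \emph{rapidly decreasing} if its entries in position $(n,l)\in\Z^N\times\Z^N$ are $O((1+|n-l|)^{-M})$ for all $M$. We identify $\D_j$ with $\Z^N$ through $Q\mapsto2^jx_Q$. The following is a version of Jaffard's lemma \cite{Jaffard}.

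\begin{lemma}\label{lem:jaffard}
If $\sA$ is rapidly decreasing and $\sA\ge c\,\Id$ with $c>0$, then $\sA^{-1/2}$ and $\sA^{-1}$ are rapidly decreasing, with constants controlled by $c$ and those of $\sA$.
\end{lemma}
\begin{proof}
For $t\in\R^N$, multiply the $(n,l)$ entries of $\sA$ by $e^{it\cdot(n-l)}$. The resulting matrix $\sA(t)$ is unitarily conjugate to $\sA$. By Schur's test it is a $C^\infty$ function of $t$ in operator norm. The Cauchy formula on a fixed contour in the right half-plane shows that $\sA(t)^{-1/2}$ is also $C^\infty$, with controlled derivatives. Its entries are those of $\sA^{-1/2}$ times $e^{it\cdot(n-l)}$, so differentiation at $t=0$ gives the decay. Finally, $\sA^{-1}=(\sA^{-1/2})^2$.
\end{proof}

A family of functions indexed by $\D_j$ times a finite set is \emph{localized} if it satisfies \eqref{eq:loc} with $\mu$ in place of $w$. By \eqref{eq:doubling}, the inner products between two localized families form a rapidly decreasing matrix. Likewise, a rapidly decreasing matrix applied to a localized family produces a localized family, and the defining series converge in $\Sch$.

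\begin{lemma}\label{lem:swap}
Let $\{e_i\}_{i\in\mathcal I}$ be an orthonormal basis of a real Hilbert space and let $\mathcal I_0\subset\mathcal I$. Let $\{v_l\}_{l\in\mathcal I_0}$ be an orthonormal family with $v_l\perp e_i$ for all $l,i\in\mathcal I_0$. Then
\[
 e_i-\sum_{l\in\mathcal I_0}\ip{e_i}{v_l}(v_l-e_l),\qquad i\in\mathcal I\setminus\mathcal I_0,
\]
is an orthonormal basis of the orthogonal complement of $\{v_l\}$.
\end{lemma}
\begin{proof}
The vectors $(v_l-e_l)/\sqrt2$ are orthonormal, so $Uh=h-\sum_l\ip h{v_l-e_l}(v_l-e_l)$ is an orthogonal reflection. It sends $e_l$ to $v_l$ for $l\in\mathcal I_0$, and the remaining $e_i$ to the displayed vectors.
\end{proof}

\section{Orthonormal wavelet bases and wavelet characterization}
We begin with an almost radial multiresolution analysis for Lebesgue measure.

\begin{proposition}\label{prop:MRA}
Let $0<\delta<1/3$. There are real families $\{\phi_n\}_{n\in\Z^N}$ and $\{\zeta_n^\eps\}_{n\in\Z^N,\eps\in\E}$, localized at generation $0$ for Lebesgue measure, such that:
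\begin{enumerate}[label=\textup{(\alph*)}]
\item $\{\phi_n\}\cup\{\zeta_n^\eps\}$ and $\{2^{N/2}\phi_n(2\,\cdot)\}$ are orthonormal bases of the same subspace of $L^2(dx)$;
\item $\supp\widehat\phi_n\subset\overline B(0,(1+\delta)\rho)$, and the closed span of the $\phi_n$ contains every $h\in\Sch$ with $\supp\widehat h\subset\overline B(0,(1-\delta)\rho)$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $N=1$, then $\rho=\pi$. We take the integer translates of Meyer's scaling function and wavelet, with $\widehat\phi\in C_c^\infty$ equal to $1$ for $|\xi|\le(1-\delta)\pi$ and to $0$ for $|\xi|\ge(1+\delta)\pi$; see \cite{Meyer,Dau}.

Let $N\ge2$. Choose a real even $g\in\Sch(\R)$ with $\supp\widehat g\subset[-2\pi,2\pi]$ and $\sum_m\widehat g(\xi-2\pi m)^2=1$. By the theorem of Daubechies, Jaffard and Journ\'e \cite{DJJ} (see also \cite[Theorem~8.5.1]{Gro}), the Wilson system
\begin{gather*}
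 g(x-k),\qquad \sqrt2\,g(x-k/2)\cos2\pi mx\quad(k+m\text{ even}),\\
 \sqrt2\,g(x-k/2)\sin2\pi mx\quad(k+m\text{ odd}),
\end{gather*}
where $k\in\Z$ and $m\ge1$, is an orthonormal basis of $L^2(\R)$. Put $u_{0,l}=g(\cdot-l)$, and let $u_{m,l}$ and $u_{-m,l}$ be the elements with $k=2l$ and $k=2l+1$. Take tensor products and dilate unitarily by a large integer $H$. This gives an orthonormal basis $\{v_{m,l}\}_{m,l\in\Z^N}$ of $L^2(\R^N)$, with $v_{m,l}=v_{m,0}(\cdot-Hl)\in\Sch$ and
\begin{equation}\label{eq:wilson}
 \supp\widehat v_{m,l}\subset\Big\{\xi:\Big|\frac{H|\xi|}{2\pi}-|m|\Big|\le\sqrt N\Big\}.
\end{equation}

Let $\Omega$ consist of $H^N$ points of $\Z^N$ of smallest norm. A ball of radius $r_H=H\rho/2\pi$ has volume $H^N$, so
\[
 \{m:|m|\le r_H-\sqrt N\}\subset\Omega\subset\{m:|m|\le r_H+\sqrt N\}.
\]
For each $l$, relabel the functions $v_{m,l}$, $m\in\Omega$, as $\phi_n$, where $n$ runs through the lattice points of the box $H(l+[0,1)^N)$. For large $H$, \eqref{eq:wilson} gives (b), since the functions $h$ in (b) are orthogonal to all $v_{m,l}$ with $m\notin\Omega$.

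As $1+\delta<2(1-\delta)$, it follows from (b) that each $\phi_n$ lies in the closed span of the functions $2^{N/2}v_{m,l}(2\,\cdot)$, $m\in\Omega$. Assign such a function to the box containing $Hl/2$. Every box receives $2^NH^N$ functions. By \eqref{eq:wilson}, those with $|m|>r_H/2+2\sqrt N$ are orthogonal to all the $\phi_n$. There are $(2^N-1+o(1))H^N$ of these in each box, which exceeds $H^N$ for large $H$. Pair $H^N$ of them with the $\phi_n$ of the same box and apply Lemma~\ref{lem:swap}. We obtain $(2^N-1)H^N$ new functions per box, which we label $\zeta_n^\eps$. They satisfy (a), and the formula in Lemma~\ref{lem:swap} shows that they are localized.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
In the first two steps $\mu$ is any doubling measure. All constants are uniform in $j$.

\emph{Step 1: a multiresolution analysis of $L^2(\mu)$.} For $Q\in\D_j$ and $n=2^jx_Q$, put
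\[
 \phi_Q=\mu(Q)^{-1/2}\phi_n(2^j\cdot),\qquad\zeta_Q^\eps=\mu(Q)^{-1/2}\zeta_n^\eps(2^j\cdot).
\]
We claim that these functions, $Q\in\D_j$, together form a Riesz sequence in $L^2(\mu)$. They are localized, so the upper bound follows from Schur's test. For the lower bound, let $h=\sum c_Q\phi_Q+\sum c_Q^\eps\zeta_Q^\eps$ be a finite sum. Orthonormality in $L^2(dx)$ and Lemma~\ref{lem:max}(b) give
\[
 \mu(Q)^{-1/2}|c_Q|=\Big|2^{jN}\int h(y)\phi_n(2^jy)\,dy\Big|\lesssim\inf_Q\M h,
\]
and similarly for $c_Q^\eps$. Hence the $\ell^2$ norm of the coefficients is at most $C\|\M h\|_{L^2(\mu)}\lesssim\|h\|_{L^2(\mu)}$.

Let $V_j$ be the closed span of $\{\phi_Q\}_{Q\in\D_j}$ in $L^2(\mu)$. The $L^2(dx)$ expansion of a Schwartz function in a localized orthonormal family converges in $\Sch$, and therefore in $L^2(\mu)$. Proposition~\ref{prop:MRA} thus shows that $\{\phi_Q,\zeta_Q^\eps\}_{Q\in\D_j}$ is a Riesz basis of $V_{j+1}$, and that
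\begin{equation}\label{eq:contain}
 h\in\Sch,\quad\supp\widehat h\subset\overline B(0,(1-\delta)\rho2^j)\quad\Longrightarrow\quad h\in V_j.
\end{equation}
In particular, $V_j\subset V_{j+1}$ and $\bigcup V_j$ is dense. By Cauchy--Schwarz, each $h\in V_j$ satisfies $|h(x)|\lesssim\mu(B(x,2^{-j}))^{-1/2}\|h\|_{L^2(\mu)}$. Since $\mu(\R^N)=\infty$, we get $\bigcap V_j=\{0\}$.

\emph{Step 2: the wavelets.} Let $\Gamma$ be the Gram matrix of $\{\phi_Q\}_{Q\in\D_j}$ in $L^2(\mu)$. The component of $\zeta_Q^\eps$ orthogonal to $V_j$ is
\[
 u_Q^\eps=\zeta_Q^\eps-\sum_{I,I'\in\D_j}(\Gamma^{-1})_{II'}\ip{\zeta_Q^\eps}{\phi_{I'}}_\mu\,\phi_I.
\]
This family is localized by Lemma~\ref{lem:jaffard}. By Step~1 it is a Riesz basis of $V_{j+1}\ominus V_j$. Apply to it the inverse square root of its own Gram matrix. By Lemma~\ref{lem:jaffard} again, the result is a localized orthonormal basis $\{\psi_Q^\eps\}_{Q\in\D_j}$ of $V_{j+1}\ominus V_j$. The union over $j$ is an orthonormal basis of $L^2(\mu)$ satisfying (ii).

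Take $\eta$ with $\widehat\eta\in C_c^\infty$ and $\eta(0)=1$. By \eqref{eq:contain}, $\psi_Q^\eps$ is orthogonal to $x^\gamma\eta(tx)$ for small $t>0$. Letting $t\to0$ gives (iii).

\emph{Step 3: the Dunkl spectrum.} Let $\mu=w$. The unitary map $h\mapsto2^{j\NN/2}h(2^j\cdot)$ carries the construction at generation $0$ to that at generation $j$, which gives (iv). By construction, $\widehat{\psi_Q^\eps}$ is supported in $\overline B(0,(1+\delta)\rho2^{j+1})$. So is $\F\psi_Q^\eps$, by Lemma~\ref{lem:PW}. If $\chi$ is smooth and supported in $\overline B(0,(1-\delta)\rho2^j)$, then $\F^{-1}\chi\in V_j$ by Lemma~\ref{lem:PW} and \eqref{eq:contain}. Plancherel's theorem gives $\int\F\psi_Q^\eps\,\overline\chi\,dw=0$, and (i) follows.

Finally, suppose that an orthonormal basis satisfies (i) and (ii) with $\delta=0$. The annuli are then disjoint up to null sets, so the projection onto generation $0$ is the multiplier $\1_{\{\rho\le|\xi|\le2\rho\}}$. By (ii) this projection maps $\Sch$ into $\Sch$. This is false for $\F^{-1}(e^{-|\xi|^2})$.
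\end{proof}

\medskip\noindent\textbf{Compactly supported wavelets.}\quad
We enlarge a spline space inside each cube in such a way that the B-splines become orthogonal once the new functions are projected out.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
All inner products are taken in real $L^2(\mu)$.

\emph{Step 1: splines.} Let $\beta\ge0$ be the tensor product cardinal B-spline of degree $K+1$ in each variable. It is $C^K$ and has support $[0,K+2]^N$. For $I\in\D_j$ put $b_I=\mu(I)^{-1/2}\beta(2^j(\cdot-x_I))$, and let $\Sigma_j$ be the closed span of these functions. Let $\mathcal P$ be the space of polynomials of degree at most $K+1$ in each variable; its dimension is $d=(K+2)^N$. Call $b_I$ \emph{active} on $Q\in\D_j$ if it does not vanish identically there. We use the following standard facts \cite{deBoor}.
\begin{itemize}
\item Each $b_I$ is a finite nonnegative combination of B-splines of generation $j+1$.
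\item Each $b_I$ is active on exactly $d$ cubes. Exactly $d$ B-splines are active on a given cube, and their restrictions to it form a basis of $\mathcal P$.
\item Every element of $\mathcal P$ is a locally finite combination of the $b_I$, $I\in\D_j$.
\end{itemize}
If $h\in\mathcal P$, then $|h|\ge\frac12\sup_Q|h|$ on a subcube of $Q$ of comparable size. By doubling and the equivalence of norms on $\mathcal P$,
\begin{equation}\label{eq:inverse}
 \sup_Q|\partial^\alpha h|\lesssim2^{j|\alpha|}\mu(Q)^{-1/2}\|h\|_{L^2(Q,\mu)}\qquad(h\in\Sigma_j,\ Q\in\D_j,\ |\alpha|\le K).
\end{equation}
It follows that $\bigcap\Sigma_j=\{0\}$. The union of the $\Sigma_j$ is dense, because $\sum_Ih(x_I)\beta(2^j(\cdot-x_I))\to h$ uniformly, with bounded supports, for $h\in C_c$.

Let $\Gamma_Q=(\int_Qb_Ib_{I'}\,d\mu)$ be the $d\times d$ matrix formed with the B-splines active on $Q$. By \eqref{eq:inverse} and their linear independence on $Q$, there is $\eta>0$ such that $\Gamma_Q\ge2\eta\,\Id$ for all $Q\in\D$.

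\emph{Step 2: the construction in one cube.} Fix an integer $l$ with $a:=2^{lN}>d$. The integer $m$ will be large, depending only on $N$, $K$ and the doubling constant. For $Q\in\D_j$, let $U_Q$ be the span of the B-splines of generation $j+m$ supported in $\overline Q$. We require $\dim U_Q\ge a+d$. For active $b_I$, let $y_I$ be its orthogonal projection onto $U_Q$, and let $\Gamma'_Q$ be the Gram matrix of the $y_I$.

Expand $b_I$ in generation $j+m$ and keep only the terms supported in $\overline Q$. This gives $u\in U_Q$ with $0\le u\le b_I\lesssim\mu(Q)^{-1/2}$, and $u=b_I$ at all points of $Q$ farther than $(K+2)2^{-m}\ell(Q)$ from $\partial Q$. By \eqref{eq:layer}, $\|b_I\1_Q-y_I\|\to0$ as $m\to\infty$, uniformly in $Q$. The Gram matrix of the functions $b_I\1_Q-y_I$ is $\Gamma_Q-\Gamma_Q'$. For large $m$ we therefore have
\[
 \eta\,\Id\le\Gamma_Q-\eta\,\Id\le\Gamma_Q'.
\]
Thus $\mathsf T=(\Gamma_Q')^{-1/2}(\Gamma_Q-\eta\,\Id)(\Gamma_Q')^{-1/2}$ satisfies $0\le\mathsf T\le\Id$.

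Regard $y=(y_I)$ as a row vector. Then $e=y(\Gamma'_Q)^{-1/2}$ is an orthonormal $d$-tuple. Choose an orthonormal $d$-tuple $e'$ in $U_Q$ orthogonal to $e$; it is orthogonal to every $b_I$, $I\in\D_j$. The $d$-tuple
\[
 z=e\,\mathsf T^{1/2}+e'(\Id-\mathsf T)^{1/2}
\]
is orthonormal, and the matrix $(\ip{b_I}{z_i})$ equals $(\Gamma'_Q)^{1/2}\mathsf T^{1/2}$. Append to $z$ a further $a-1-d$ orthonormal elements of $U_Q$ orthogonal to $e$ and $e'$. Let $\Pi_Q$ be the projection onto the span of the resulting $a-1$ functions. For active $b_I,b_{I'}$ we obtain
\begin{equation}\label{eq:key}
 \ip{\Pi_Qb_I}{\Pi_Qb_{I'}}=\big((\Gamma'_Q)^{1/2}\mathsf T(\Gamma'_Q)^{1/2}\big)_{II'}=\int_Qb_Ib_{I'}\,d\mu-\eta\,\delta_{II'}.
\end{equation}
If $b_I$ is not active on $Q$, then $\Pi_Qb_I=0$.

\emph{Step 3: scaling functions.} The ranges of the $\Pi_Q$, $Q\in\D_j$, are mutually orthogonal. The function $\widetilde b_I=b_I-\sum_{Q\in\D_j}\Pi_Qb_I$ is orthogonal to all of them and is supported in $\supp b_I$. Summing \eqref{eq:key} over $Q$ gives
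\[
 \ip{\widetilde b_I}{\widetilde b_{I'}}=\ip{b_I}{b_{I'}}-\sum_Q\ip{\Pi_Qb_I}{\Pi_Qb_{I'}}=d\eta\,\delta_{II'}.
\]
Let $\varphi_{Q,1},\dots,\varphi_{Q,a}$ be $(d\eta)^{-1/2}\widetilde b_Q$ together with the $a-1$ functions of Step~2. The family $\{\varphi_{Q,i}\}_{Q\in\D_j}$ is orthonormal, and $\supp\varphi_{Q,i}\subset\supp b_Q$. Its closed span $V_j$ satisfies
\[
 \Sigma_j\subset V_j\subset\Sigma_{j+m}\subset V_{j+m}.
\]
Hence $L^2(\mu)=\bigoplus_{j\in m\Z}(V_{j+m}\ominus V_j)$.

\emph{Step 4: wavelets.} For $Q\in\D_j$, let $Y_Q$ be the span of the $\varphi_{I,i}$ with $I\in\D_{j+m}$ and $I\subset Q$. Then $V_{j+m}=\bigoplus_QY_Q$ and $\dim Y_Q=a2^{mN}$. In view of the supports, at most $C_0a$ of the basis functions of $V_j$ fail to be orthogonal to $Y_Q$, where $C_0$ depends only on $N$ and $K$. Our last requirement on $m$ is $2^{mN}\ge C_0+1$. Then $Y_Q$ has an orthonormal basis whose first $a$ elements are orthogonal to $V_j$.

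Pair these elements with $\varphi_{Q,1},\dots,\varphi_{Q,a}$ and apply Lemma~\ref{lem:swap} in $V_{j+m}$. We obtain an orthonormal basis of $V_{j+m}\ominus V_j$ with $a(2^{mN}-1)$ functions for each $Q\in\D_j$. The formula in that lemma shows that they are supported in $B(x_Q,C\ell(Q))$. They are unit vectors of $\Sigma_{j+2m}$, so \eqref{eq:inverse} gives the derivative bounds. They are compactly supported and orthogonal to $\Sigma_j$, hence to $\mathcal P$.

The number of pairs $(I,\eps)$ with $\eps\in\E$, $I\subset Q$ and $I\in\D_{j+l}\cup\dots\cup\D_{j+l+m-1}$ is exactly $2^{lN}(2^{mN}-1)$. Label the functions attached to $Q$ by these pairs. As $j$ runs through $m\Z$, every element of $\D\times\E$ is used once. Since $l$ and $m$ are fixed, relabeling affects only the constants.
\end{proof}

\medskip\noindent\textbf{Almost diagonal matrices.}\quad
From now on $\mu=w$, and we usually suppress $\eps$. Let $\mathbb E_j$ be the conditional expectation onto $\D_j$ with respect to $w$. The next lemma is the source of the exponent $\tau$.

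\begin{lemma}\label{lem:average}
Let $\tau'>\tau$ and $m\ge0$. If $h_j\ge0$ is constant on the cubes of $\D_{j+m}$ for each $j$, then
\[
 \|(\mathbb E_jh_j)_j\|_X\le C_{\tau'}2^{m\tau'}\|(h_j)_j\|_X.
\]
\end{lemma}
\begin{proof}
For $I\in\D_j$, let $\lambda_I$ be the least ratio $w(Q)/w(I)$ among the cubes $Q\in\D_{j+m}$ contained in $I$. Then $\lambda_I\gtrsim2^{-m\NN}$. For $0<r\le1$, the inclusion $\ell^r\subset\ell^1$ gives
\begin{equation}\label{eq:Ej}
 \mathbb E_jh_j\le\lambda_I^{1-1/r}\big(\mathbb E_j(h_j^r)\big)^{1/r}\lesssim\lambda_I^{1-1/r}\M_rh_j\qquad\text{on }I.
\end{equation}
The first inequality, with $r=\min\{1,p\}$, yields
\begin{equation}\label{eq:Ejp}
 \|\mathbb E_jh_j\|_p\lesssim2^{m\NN(1/p-1)_+}\|h_j\|_p.
\end{equation}
This settles the Besov case. If $A=F$ and $q\ge\min\{1,p\}$, use \eqref{eq:Ej} with $r$ slightly below $\min\{1,p\}$.

Now let $A=F$ and $q<\min\{1,p\}$. Let $\mathcal W$ be the union of the reflecting hyperplanes, and call $I$ \emph{singular} if $\dist(I,\mathcal W)<\ell(I)$. On a nonsingular cube the density of $w$ varies by a bounded factor, so $\lambda_I\simeq2^{-mN}$. The contribution of these cubes is controlled by \eqref{eq:Ej} with $r$ slightly below $q$.

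For singular $I$, put $I^\circ=\{x\in I:\dist(x,\mathcal W)\ge c\ell(I)\}$. There are finitely many hyperplanes, so for small $c$ this set contains a ball of radius $c\ell(I)$. Hence $\1_I\lesssim\M_r\1_{I^\circ}$. On $I^\circ$ we have $\dist(x,\mathcal W)\simeq\ell(I)$, so the sets $I^\circ$ of all generations have bounded overlap. Let $a_I$ be the value of $\mathbb E_jh_j$ on $I\in\D_j$. Summing over singular cubes and using the Fefferman--Stein inequality, we get
\begin{align*}
 \Big\|\Big(\sum_Ia_I^q\1_I\Big)^{1/q}\Big\|_p
 &\lesssim\Big\|\Big(\sum_Ia_I^q\1_{I^\circ}\Big)^{1/q}\Big\|_p
 \lesssim\Big(\sum_Ia_I^pw(I)\Big)^{1/p}\\
 &\lesssim2^{m\NN(1/p-1)_+}\Big(\sum_j\|h_j\|_p^p\Big)^{1/p}.
\end{align*}
The last step is \eqref{eq:Ejp}. Since $q<p$, the final factor is at most $\|(h_j)\|_X$.
\end{proof}

A matrix $\sA$ is \emph{$(t_1,t_2)$-almost diagonal} if, for every $M$, $I\in\D_j$ and $Q\in\D_k$,
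\[
 |\sA_{IQ}|\lesssim_M\begin{cases}
 2^{-(j-k)t_1}\big(w(I)/w(Q)\big)^{1/2}(1+2^k|x_I-x_Q|)^{-M},&j\ge k,\\[2pt]
 2^{-(k-j)t_2}\big(w(Q)/w(I)\big)^{1/2}(1+2^j|x_I-x_Q|)^{-M},&j<k.
 \end{cases}
\]

\begin{proposition}\label{prop:AD}
If $\sA$ is $(t_1,t_2)$-almost diagonal and $\tau-t_2<s<t_1$, then the matrix $(|\sA_{IQ}|)$ is bounded on $\asp$.
\end{proposition}
\begin{proof}
Put $c'_I=\sum_Q|\sA_{IQ}c_Q|$ and fix $r<\min\{1,p,q\}$. Lemma~\ref{lem:max}(a) applies directly to the terms with $k\le j$. For $k>j$, first group the cubes $Q$ according to their ancestor $I'\in\D_j$, and use \eqref{eq:doubling} to replace $w(I)$ by $w(I')$. With $h_j=2^{js}g_j(c)$, this gives
\[
 2^{js}g_j(c')\lesssim\sum_{m\ge0}2^{-m(t_1-s)}\M_rh_{j-m}+\sum_{m\ge1}2^{-m(t_2+s)}\M_r(\mathbb E_jh_{j+m}).
\]
The functional $\|\cdot\|_X^r$ is subadditive and invariant under shifts in $j$. The maximal inequality and Lemma~\ref{lem:average}, with $\tau<\tau'<t_2+s$, finish the proof.
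\end{proof}

We call $\{m_Q\}$ a family of \emph{$(K,L)$-molecules} if the $m_Q$ are $C^K$, satisfy \eqref{eq:loc} for $|\alpha|\le K$ and all $M$, and have vanishing $dw$-moments up to order $L$.

\begin{lemma}\label{lem:AO}
If $\{m_Q\}$ are $(K,L)$-molecules and $\{m'_I\}$ are $(K',L')$-molecules, then $\sA_{IQ}=\ip{m_Q}{m_I'}$ is $(t_1,t_2)$-almost diagonal with $t_1=\min\{K,L'+1\}$ and $t_2=\min\{K',L+1\}$.
\end{lemma}
\begin{proof}
By symmetry, assume that $I\in\D_j$, $Q\in\D_k$ and $j\ge k$. Subtract from $m_Q$ its Taylor polynomial of degree $t_1-1$ at $x_I$ (nothing, if $t_1=0$). This does not change the pairing. The remainder at $y$ is at most
\[
 Cw(Q)^{-1/2}2^{-(j-k)t_1}(1+2^j|y-x_I|)^{t_1+M}(1+2^k|x_I-x_Q|)^{-M}.
\]
Integrate against $|m'_I|$ and use \eqref{eq:doubling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}\textup{(i)}]
\emph{Expansions.} For $Q\in\D_j$ put $[Q]=2^{|j|}(1+2^j|x_Q|)$, so that $\sum_Q[Q]^{-N-1}<\infty$. The numbers $w(Q)^{\pm1}$ and each Schwartz seminorm of $\psi_Q$ are bounded by a constant times a power of $[Q]$. A function $\varphi\in\Sch_0$ is a molecule of every order for the unit cube. Lemma~\ref{lem:AO} therefore gives $|\ip\varphi{\psi_Q}|\lesssim_M[Q]^{-M}$ for all $M$. Since $\psi_Q\in\Sch_0$, the orthonormal expansion of $\varphi$ converges in $\Sch_0$. By duality,
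\begin{equation}\label{eq:expansion}
 f=\sum_Q\ip f{\psi_Q}\psi_Q\qquad\text{for all }f\in\Sch_0',
\end{equation}
and the coefficients grow at most polynomially in $[Q]$. Conversely, every sequence $c$ of such growth defines an element $\sum c_Q\psi_Q$ of $\Sch_0'$, whose coefficients are $c_Q$ by orthonormality. This applies to $c\in\asp$, because $|c_Q|\le\ell(Q)^sw(Q)^{1/2-1/p}\|c\|_{\asp}$. It remains to compare the quasi-norms of $f\in\Sch_0'$ and $c=(\ip f{\psi_Q})$. Fix $r<\min\{p,q\}$.

\emph{Synthesis.} By Theorem~\ref{thm:band}(i), there is $j_0$ such that $P_k\psi_Q=0$ whenever $Q\in\D_j$ and $|j-k|>j_0$. For $|j-k|\le j_0$, \eqref{eq:loc}, \eqref{eq:kernel} and \eqref{eq:doubling} give
\begin{equation}\label{eq:Ppsi}
 |P_k\psi_Q(x)|\lesssim_Mw(Q)^{-1/2}\sum_{\sigma\in G}(1+2^j|\sigma x-x_Q|)^{-M}.
\end{equation}
By \eqref{eq:expansion}, $P_kf=\sum c_QP_k\psi_Q$ pointwise. Lemma~\ref{lem:max}(a) yields
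\[
 |P_kf(x)|\lesssim\sum_{|j-k|\le j_0}\sum_{\sigma\in G}\M_r(g_j(c))(\sigma x).
\]
Since $w$ is $G$-invariant, $\|f\|_{\Asp}\lesssim\|c\|_{\asp}$.

\emph{Analysis.} By \eqref{eq:Ppsi}, the series for $P_kf$ converges locally uniformly and is dominated by a polynomial. By Lemma~\ref{lem:PW}, its terms have classical spectrum in $\overline B(0,2^{k+1})$. Hence Lemma~\ref{lem:max}(b) applies to $P_kf$. Termwise integration gives $\ip f{P_k^2\psi_Q}=\int P_kf\,P_k\psi_Q\,dw$. As $\psi_Q=\sum_kP_k^2\psi_Q$, we obtain for $x\in Q\in\D_j$
\[
 \frac{|c_Q|}{w(Q)^{1/2}}\le\sum_{|k-j|\le j_0}\int\frac{|P_kf|\,|P_k\psi_Q|}{w(Q)^{1/2}}\,dw
 \lesssim\sum_{|k-j|\le j_0}\sum_{\sigma\in G}\M_r(P_kf)(\sigma x).
\]
Thus $\|c\|_{\asp}\lesssim\|f\|_{\Asp}$. If $p,q<\infty$, the unit vectors form an unconditional basis of $\asp$ by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:mol}
Let $\{m_Q\}$ be $(K,L)$-molecules.
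\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\tau-L-1<s<K$ and $c\in\asp$, then $\sum c_Q\ip{m_Q}\varphi$ converges absolutely for each $\varphi\in\Sch_0$, and $\|\sum c_Qm_Q\|_{\Asp}\lesssim\|c\|_{\asp}$.
\item If $\tau-K<s<L+1$ and $f\in\Asp$, then the series
\begin{equation}\label{eq:pairing}
 \ip f{m_I}:=\sum_Q\ip f{\psi_Q}\ip{\psi_Q}{m_I}
\end{equation}
converges absolutely, and $\|(\ip f{m_I})_I\|_{\asp}\lesssim\|f\|_{\Asp}$. If also $f\in L^2(dw)$, its sum is $\int fm_I\,dw$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:AO}, $(\ip{m_Q}\varphi)_Q$ is a row of a $(K,L+1)$-almost diagonal matrix. Proposition~\ref{prop:AD} gives the absolute convergence in (a), and the sum is continuous in $\varphi$ by the Banach--Steinhaus theorem. Its $\Psi$-coefficients arise from $c$ through the $(K,L+1)$-almost diagonal matrix $(\ip{m_Q}{\psi_I})$, so Theorem~\ref{thm:iso}(i) gives the estimate. For (b), apply the same two results to the $(L+1,K)$-almost diagonal matrix $(\ip{\psi_Q}{m_I})$. The last claim is Parseval's identity.
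\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}\textup{(ii)}]
The matrix $\sA_{IQ}=\ip{\theta_Q}{\psi_I}$ and its transpose are $(K,K)$-almost diagonal, so their absolute values are bounded on $\asp$. Parseval's identity gives $\sA\sA^{t}=\sA^{t}\sA=\Id$ entrywise. By Fubini's theorem, $\sA$ and $\sA^t$ are mutually inverse on $\asp$. Under the isomorphism of part (i) they are, respectively, the synthesis and analysis maps of Proposition~\ref{prop:mol} for $\Theta$.
\end{proof}

\section{Atomic decomposition}
\begin{proof}[Proof of Theorem~\ref{thm:atoms}\textup{(i)} and \textup{(ii)}]
Atoms are molecules, so (ii) is contained in Proposition~\ref{prop:mol}(a).

For (i), take a basis $\Theta$ of order greater than $\max\{K,L,s,\tau-s\}$. Choose $n_0$ so that $\supp\theta_I^\eps\subset3Q$ whenever $Q$ is the $n_0$-th ancestor of $I$. Summing over the pairs $(I,\eps)$ with this ancestor, put
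\[
 c_Q=C\sum|\ip f{\theta_I^\eps}|,\qquad a_Q=c_Q^{-1}\sum\ip f{\theta_I^\eps}\theta_I^\eps,
\]
with $a_Q=0$ if $c_Q=0$. For a suitable $C$ the $a_Q$ are $(K,L)$-atoms, and $f=\sum c_Qa_Q$. The passage from $|\ip f{\theta_I^\eps}|$ to $c_Q$ is given by a matrix that is almost diagonal of every order. Hence $\|c\|_{\asp}\lesssim\|f\|_{\Asp}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}\textup{(iii)}]
Assume \eqref{eq:synth} for finite sums. Steps 1 and 2 show that $-L-1<s<K$. Steps 3 and 4 treat the other two terms in \eqref{eq:tau}.

Let $\omega$ be the density of $w$. Fix $Q_0\in\D_0$ such that $\overline{3Q_0}$ meets no reflecting hyperplane; $\omega$ is smooth and positive there. Let $\mathcal T$ be the class of smooth functions supported in the interior of $Q_0$, and fix $h\in\mathcal T$ equal to $1$ on a cube $Q_1$. For $g\in\mathcal T$ put
\[
 \Lambda g=\omega^{-1}\partial_1^{L+1}g.
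\]
This function has vanishing $dw$-moments up to order $L$. For $k\ge0$ set
\[
 B_k(g)=\max_{|\alpha|\le K+L+1}2^{k(s+L+1-|\alpha|)}\|\partial^\alpha g\|_\infty.
\]
Let $\{\chi_Q\}_{Q\in\D_k}$ be a smooth partition of unity with $\supp\chi_Q\subset3Q$ and $|\partial^\alpha\chi_Q|\lesssim2^{k|\alpha|}$. Then $\Lambda g=\sum_Q\Lambda(\chi_Qg)$, and only cubes $Q\subset3Q_0$ contribute. Each term is $C2^{-ks}B_k(g)w(Q)^{1/2}$ times an atom. Average these representations over a finite set $\mathcal N$ of values of $k$. By \eqref{eq:synth},
\begin{equation}\label{eq:test}
 \|\Lambda g\|_{\Asp}\lesssim(\#\mathcal N)^{1/q-1}\max_{k\in\mathcal N}B_k(g).
\end{equation}

We also need lower bounds. Let $u=v\cos(\lambda x_1+\vartheta)$, where $v\in\mathcal T$ is fixed and $\lambda=2^J\to\infty$. Away from the reflecting hyperplanes, $\Delta_\kappa-\Delta$ consists of first-order and reflection terms with smooth coefficients. Hence $\|(\Delta_\kappa+\lambda^2)u\|_2=O(\lambda)$. Since $\Phi(1)=\pm1$ and $|\Phi(t)-\Phi(1)|\lesssim|t^2-1|$ for $t\ge0$, Plancherel's theorem gives $\|P_Ju-\Phi(1)u\|_2=O(1/\lambda)$. Applying this to the leading term of $\Lambda u$, we find
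\begin{equation}\label{eq:osc}
 \lambda^{-L-1}P_J\Lambda u=\pm\omega^{-1}v\cos(\lambda x_1+\vartheta')+O(1/\lambda)\qquad\text{in }L^2(dw).
\end{equation}

\emph{Step 1: reduction to an endpoint.} Suppose that $s\le-L-1$ or $s\ge K$. We claim that $q\le1$, that $t=s+L+1$ is a nonnegative integer, and that
\begin{equation}\label{eq:Ct}
 \|\Lambda g\|_{\Asp}\lesssim\|g\|_{C^t}\qquad(g\in\mathcal T).
\end{equation}

If $s\le-L-1$, then $\limsup_{k\to\infty}B_k(g)\le\|g\|_\infty$, and the limit is $0$ when $s<-L-1$. On the other hand, $\|\Lambda g\|_{\Asp}>0$ for $g\ne0$. Let $\mathcal N$, of arbitrary fixed cardinality, move to infinity in \eqref{eq:test}. We obtain $t=0$, $q\le1$ and \eqref{eq:Ct}.

If $s\ge K$, take $g=\lambda^{-K-L-1}h\cos\lambda x_1$. Then $B_k(g)\lesssim2^{k(s-K)}$ for $0\le k\le J$, while $\|\Lambda g\|_{\Asp}\gtrsim\lambda^{s-K}$ by \eqref{eq:osc} and Chebyshev's inequality. The choice $\mathcal N=\{0\}$ forces $s=K$, and then $\mathcal N=\{0,\dots,J\}$ forces $q\le1$. Finally, \eqref{eq:Ct} is \eqref{eq:test} with $\mathcal N=\{0\}$.

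\emph{Step 2: a Riesz product.} We show that \eqref{eq:Ct} is false for $q\le1$. Fix $n$. For rapidly increasing $\lambda_m=2^{J_m}$, $1\le m\le n$, put
\[
 v_m=\frac{ih}{\sqrt n}\prod_{l<m}\Big(1+\frac{i\cos\lambda_lx_1}{\sqrt n}\Big),\qquad
 g_m=\lambda_m^{-t}v_m\cos\Big(\lambda_mx_1-\frac{t\pi}2\Big),\qquad g=\sum_{m=1}^ng_m.
\]
Keep $\lambda_1,\dots,\lambda_{m-1}$ fixed and let $\lambda_m\to\infty$. Then $\partial_1^tg_m-v_m\cos\lambda_mx_1$ tends to $0$ uniformly, and so do all the other derivatives of $g_m$ of order at most $t$. Moreover, for $l<m$,
\[
 \lambda_m^sP_{J_m}\Lambda g_l\to0\quad\text{and}\quad\lambda_l^sP_{J_l}\Lambda g_m\to0\qquad\text{in }L^2(Q_0).
\]
The first limit holds because $\F\Lambda g_l\in\Sch$. The second follows by integration by parts in the oscillatory integral $\int P_{J_l}(x,y)\partial_1^{L+1}g_m(y)\,dy$. Choosing the $\lambda_m$ successively, we can make all these errors, and those in \eqref{eq:osc}, as small as we wish.

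By telescoping,
\[
 \sum_mv_m\cos\lambda_mx_1=h\Big[\prod_{l\le n}\Big(1+\frac{i\cos\lambda_lx_1}{\sqrt n}\Big)-1\Big].
\]
Every partial product has modulus between $1$ and $\sqrt e$. Hence $\|g\|_{C^t}\lesssim1$ uniformly in $n$, and $|v_m|\ge n^{-1/2}$ on $Q_1$. By \eqref{eq:osc}, $\lambda_m^s|P_{J_m}\Lambda g|\gtrsim n^{-1/2}$ on a set $E_m\subset Q_1$ with $|E_m|\ge|Q_1|/2$. The function $\sum_m\1_{E_m}$ is then at least $n/4$ on at least a quarter of $Q_1$. For both $A=B$ and $A=F$ it follows that $\|\Lambda g\|_{\Asp}\gtrsim n^{1/q-1/2}$. This contradicts \eqref{eq:Ct}, and so $-L-1<s<K$.

\emph{Step 3: concentration at the origin.} Let $p<1$ and suppose that
\[
 \gamma:=s+L+1-\NN(1/p-1)\le0.
\]
Take $b\in C_c^\infty(B(0,1))$ with $\F b(0)=1$, and put $u_k=T_1^{L+1}[2^{k\NN}b(2^k\cdot)]$. This function is supported in $B(0,2^{-k})$. Its moments up to order $L$ vanish, since $T_1$ is antisymmetric and lowers the degree of polynomials. By homogeneity, $u_k$ is a multiple of an atom for $[0,2^{-k})^N$, with a coefficient of $\asp$ quasi-norm $C2^{k\gamma}$. As $k\to\infty$, $P_ju_k$ converges uniformly to
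\[
 U_j=\F^{-1}\big[(i\xi_1)^{L+1}\Phi(2^{-j}|\xi|)\big]=2^{j(\NN+L+1)}U_0(2^j\cdot)\ne0.
\]
By \eqref{eq:synth} and Fatou's lemma, $0<\|(2^{js}U_j)\|_X\lesssim\lim_k2^{k\gamma}$. Hence $\gamma=0$ and this quasi-norm is finite.

If $A=F$, this is impossible. Indeed, the nonzero function $U=\sup_j2^{js}|U_j|$ satisfies $U(2x)=2^{-\NN/p}U(x)$, so $\int U^p\,dw=\infty$. If $A=B$, then $2^{js}\|U_j\|_p$ is independent of $j$, which forces $q=\infty$. In that case the same limiting argument, applied to $n^{-1}(u_{k+1}+\dots+u_{k+n})$, gives $\|U_0\|_p\lesssim1/n$ for every $n$. This is again a contradiction.

\emph{Step 4: the condition on $q$.} The remaining case is $A=F$ and $q<\min\{1,p\}$. Suppose that $s+L+1\le N(1/q-1)$.

Choose $\eta\in C_c^\infty((-1,2)^N)$ with $\partial_1^{L+1}\eta=1$ on $[0,1]^N$ and with vanishing Lebesgue moments up to an order greater than $|s|$. The moments can be corrected in a ball disjoint from $[0,1]^N$. Also choose a nonzero $b\ge0$ in $C_c^\infty((0,1)^N)$. For dyadic $I,Q\subset Q_0$, put
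\[
 m_I(x)=\frac1{w(I)^{1/2}\omega(x)}\,\eta\Big(\frac{x-x_I}{\ell(I)}\Big),\qquad
 a_Q=\frac{\ell(Q)^{L+1}}{w(Q)^{1/2}}\,\Lambda\Big[b\Big(\frac{\cdot-x_Q}{\ell(Q)}\Big)\Big].
\]
After multiplying $b$ by a small constant, the $a_Q$ are atoms. Proposition~\ref{prop:mol}(b) applies to the $m_I$, extended by zero to the other cubes. On $I$ we have
\[
 \partial_1^{L+1}m_I=w(I)^{-1/2}\ell(I)^{-L-1}\big(\omega^{-1}+O(\ell(I))\big).
\]
Integration by parts gives an integer $j_1\ge0$ with the following property. If $I$ is the $m$-th ancestor of $Q$ and $\ell(I)\le2^{-j_1}$, then
\begin{equation}\label{eq:lower}
 |\ip{a_Q}{m_I}|\gtrsim2^{-m(L+1+N/2)}.
\end{equation}

Fix $n$, and select cubes in stages $k=0,1,\dots$. At stage $k$, consider each $I\in\D_{j_1+kn}$ that lies in $Q_0$ and is not contained in a cube already selected, and select one of its descendants in $\D_{j_1+(k+1)n}$. Each stage covers the fraction $2^{-nN}$ of what is left. After finitely many stages we have a disjoint family $\mathcal Q$ covering at least half of $Q_0$. The $m$-th ancestors of the cubes $Q\in\mathcal Q$, $1\le m\le n$, are distinct for distinct pairs $(Q,m)$.

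Let $f=\sum_{Q\in\mathcal Q}\pm\,\ell(Q)^sw(Q)^{1/2}a_Q$, with arbitrary signs. Since the cubes are disjoint, \eqref{eq:synth} gives $\|f\|_{\dot F^s_{p,q}}\lesssim1$. Proposition~\ref{prop:mol}(b) and H\"older's inequality on $Q_0$ yield
\[
 \sum_{I\subset Q_0}|I|\big(\ell(I)^{-s}|I|^{-1/2}|\ip f{m_I}|\big)^q\lesssim1.
\]
Now average over the signs. The mean of $|\sum\pm z_Q|^q$ is at least $\frac12|z_Q|^q$ for each $Q$, because $\max\{|z+z_Q|,|z-z_Q|\}\ge|z_Q|$. Together with \eqref{eq:lower}, this gives
\[
 1\gtrsim\sum_{Q\in\mathcal Q}\sum_{m=1}^n2^{mN}|Q|\,2^{-mq(s+L+1+N)}\ge n\sum_{Q\in\mathcal Q}|Q|\ge\frac n2,
\]
which is false for large $n$. All the inequalities in \eqref{eq:range} are therefore necessary.
\end{proof}

\section{Application to nonlinear approximation}
A Jackson inequality for the Parseval frame was proved in \cite{Bui}. With a basis we also get the converse, by the classical argument; compare \cite{DJP}. Let $0<p,q<\infty$ and $f\in\dot F^s_{p,q}$. Let $e_n(f)$ be the distance in $\dot F^s_{p,q}$ from $f$ to the linear combinations of at most $n$ elements of $\Psi$. This covers approximation in $L^p(dw)=\dot F^0_{p,2}$ for $1<p<\infty$; see \cite{BBD}.

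\begin{theorem}
Let $\beta>0$ and $1/r=\beta+1/p$, and put $d_Q^\eps=\ell(Q)^{-s}w(Q)^{1/p-1/2}|\ip f{\psi_Q^\eps}|$. Then
\[
 \sum_{n\ge1}\frac{(n^\beta e_{n-1}(f))^r}n\simeq\sum_{Q,\eps}(d_Q^\eps)^r.
\]
\end{theorem}
\begin{proof}
Let $E\subset\D\times\E$ be finite. Masses grow geometrically along chains of dyadic cubes, so for each $u>0$ the sum $\sum_Ew(Q)^{-u}\1_Q(x)$ is comparable to its largest term. Hence
\[
 \Big\|\Big(\sum_Ew(Q)^{-q/p}\1_Q\Big)^{1/q}\Big\|_p^p\simeq\int\sum_Ew(Q)^{-1}\1_Q\,dw=\#E.
\]
Let $(d_n^*)$ be the nonincreasing rearrangement of $(d_Q^\eps)$. Subtracting $n-1$ terms from $f$ leaves at least $n$ of the $2n-1$ largest $d_Q^\eps$ unchanged. Theorem~\ref{thm:iso} gives $e_{n-1}(f)\gtrsim n^{1/p}d^*_{2n-1}$, and the lower bound follows.

For the upper bound, retain the $2^k-1$ largest terms and split the rest into blocks of sizes $2^k,2^{k+1},\dots$. With $u=\min\{1,p,q\}$,
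\[
 e_{2^k-1}(f)^u\lesssim\sum_{m\ge k}(2^{m/p}d^*_{2^m})^u.
\]
The discrete Hardy inequality now yields
\[
 \sum_{k\ge0}2^{k\beta r}e_{2^k-1}(f)^r\lesssim\sum_{m\ge0}2^m(d^*_{2^m})^r\lesssim\sum_n(d_n^*)^r.\qedhere
\]
\end{proof}

\end{document}
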